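\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\chp}{H_{\C}^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\let\ge=\geqslant
\let\le=\leqslant
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\trace}{trace}
\let\Re=\undefined \DeclareMathOperator{\Re}{Re}

\title[Discreteness of Triangle Groups of Type {$[m_1,m_2,0]$}]
{A Short Proof of Discreteness for Complex Hyperbolic Triangle Groups of Type $[m_1,m_2,0]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the discreteness criteria of Monaghan, Parker and Pratoussevitch for ultra-parallel complex hyperbolic triangle groups of type $[m_1,m_2,0]$. The argument takes place inside the unit ball. It rests on the inequality $|1-x|+|1+x|\ge2$ and on the factorisation of one quadratic polynomial.
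\end{abstract}

\maketitle

\section{Introduction}

Three complex geodesics $C_1,C_2,C_3$ in the complex hyperbolic plane $\chp$ determine complex reflections $I_1,I_2,I_3$ of order~$2$, and hence a representation $\gamma_j\mapsto I_j$ of
$$\Gamma=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_1^2=\gamma_2^2=\gamma_3^2=1\rangle$$
in $\PU(2,1)$. It is called an \emph{$[m_1,m_2,0]$-triangle group representation} if the geodesics are disjoint in $\chp$, the geodesics $C_1$ and $C_2$ meet on the boundary, and $C_3$ is at distance $m_1$ from $C_2$ and at distance $m_2$ from $C_1$. We write $r_j=\cosh(m_j/2)$ throughout.

\medskip
For triangles with intersecting sides, Schwartz~\cite{Sch02} conjectured that the type of one of two short words decides whether the representation is discrete and faithful. Monaghan, Parker and Pratoussevitch~\cite{MPP} found that for type $[m_1,m_2,0]$ infinitely many words play a part, namely
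$$w_A^{(\ell)}=I_1(I_2I_1)^{\ell}I_3\quad(\ell\in\Z)\qquad\text{and}\qquad w_B=I_1I_2I_3.$$
We reprove their main results, Propositions~1 and~2 of~\cite{MPP}.

\begin{prop}\label{typeA}
Let $m_1\ge m_2>0$ and let $k\ge1$ be an integer with
$$\max\left\{\frac1k+\frac{k+1}{r_2^2-1},\ \frac2k\right\}\le\frac{r_1^2-1}{r_2^2-1}-1\le\frac{2}{k-1},$$
no upper bound being imposed when $k=1$. Then an $[m_1,m_2,0]$-triangle group representation is discrete and faithful precisely when $w_A^{(k)}$ is not elliptic.
\end{prop}

\begin{prop}\label{typeB}
Let $m_1\ge m_2\ge0$. If $m_2>0$, assume that
$$\frac{r_1^2-1}{r_2^2-1}-1\le\frac1k+\frac{k+1}{r_2^2-1}\quad\text{for every integer}~k\ge1.$$
If $m_2=0$, assume that $r_1\le\sqrt3$. Then every $[m_1,m_2,0]$-triangle group representation with $\Re(\trace(w_B))\le-5$ is discrete and faithful.
\end{prop}

The proof in~\cite{MPP}, which builds on the theses of Wyss-Gallifent~\cite{WG} and Monaghan~\cite{Mo}, works in the Heisenberg group. A spinal sphere and a compression criterion reduce discreteness to a family of inequalities in the plane. These are compared by a case analysis and translated into ellipticity through Goldman's classification by traces. Liao and Xie~\cite{LX} treat triangles with $m_3>0$ and also enlarge the region in Proposition~\ref{typeA}, using Cygan spheres and Klein's combination theorem; we do not reprove that enlargement. For ideal triangles, Gongopadhyay and Pratoussevitch~\cite{GP} have recently given a short proof of the sharp result, which is due to Schwartz, by means of trapping regions in the Heisenberg group.

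\medskip
Our proof needs no boundary geometry, no invariant hypersurface for $I_3$, no combination theorem and no classification by traces. It comes from two observations. First, the cone over $C_3$ with vertex at the common endpoint of $C_1$ and $C_2$ covers the ball together with its image under $I_3$. This is enough to keep the orbit of the centre of the ball away from the centre. Second, the bounds $2/k$ and $2/(k-1)$ in Proposition~\ref{typeA} say that a certain affine function changes sign between $k-1$ and $k+1$. This replaces the case analysis.

\medskip
The planar condition $(*)$ below, and the idea of moving a disc off itself by half-turns, are taken from~\cite{MPP}. Identity~\eqref{factor} is a denominator-free form of a difference formula in the proof of Lemma~5 there. The trace formula is a special case of those in~\cite{Pra}, and the argument with reduced words is the classical ping-pong. All of these are proved here.

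\medskip
Section~\ref{sec-basics} fixes notation, section~\ref{sec-param} puts the triangle in a normal form, and section~\ref{sec-discr} proves both propositions.

\section{Basics}\label{sec-basics}

We use only the following standard facts, see~\cite{Gol}.

\subsection{Complex hyperbolic plane:}
Equip $\C^3$ with the form $\ip zw=z_1\bar w_1+z_2\bar w_2-z_3\bar w_3$. Its negative lines $[x:y:1]$ make up the ball
$$\chp=\{(x,y)\in\C^2:|x|^2+|y|^2<1\}.$$
An element of $\PU(2,1)$ is \emph{elliptic} if it fixes a point of the ball. Point stabilisers are compact, so an elliptic element of a discrete group has finite order.

\subsection{Complex reflections:}
A vector $c$ with $\ip cc=1$ is \emph{polar} to the complex geodesic $\{[z]\in\chp:\ip zc=0\}$. The reflection in this geodesic is $z\mapsto2\ip zc\,c-z$. This map lies in $\SU(2,1)$, and traces refer to these lifts. The polar vectors $c_j$ of the sides of an $[m_1,m_2,0]$-triangle satisfy
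$$|\ip{c_1}{c_2}|=1,\qquad|\ip{c_3}{c_1}|=r_2,\qquad|\ip{c_3}{c_2}|=r_1.$$

\section{A Parametrisation in the Unit Ball}\label{sec-param}

Rescale $c_2$ so that $\ip{c_1}{c_2}=1$, and put
$$u=\ip{c_3}{c_1},\qquad v=\ip{c_3}{c_2},\qquad b=|u-v|.$$
Write $I_j=2P_j-1$ with $P_jz=\ip z{c_j}c_j$. The traces of $P_j$, $P_iP_j$ and $P_1P_2P_3$ are $1$, $|\ip{c_i}{c_j}|^2$ and $\bar uv$ respectively. Expanding the product $I_1I_2I_3$ gives
\begin{equation}\label{trace}
\Re(\trace(w_B))=8\Re(\bar uv)-4(1+|u|^2+|v|^2)+3=-1-4b^2.
\end{equation}
From now on we assume $u\ne v$. This holds in Proposition~\ref{typeA} because $r_1>r_2$, and in Proposition~\ref{typeB} by~\eqref{trace}.

\medskip
For $p\in\C$ let $c(p)=(\bar p,1,\bar p)$, so that $\ip{c(q)}{c(p)}=1$ for all $p,q$. The vectors $c(u)$, $c(v)$, $(1,0,0)$ form a basis with the same Hermitian products as $c_1,c_2,c_3$. The linear map taking the first triple to the second is therefore an isometry, and we may assume that
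$$c_1=c(u),\qquad c_2=c(v),\qquad c_3=(1,0,0).$$
Then $C_3=\{x=0\}$ and $I_3(x,y)=(-x,y)$.

\medskip
The vector $c(p)$ is polar to the geodesic $L_p=\{y=p(1-x)\}$. These geodesics are the fibres of the function
$$\zeta\colon\chp\to\C,\qquad\zeta(x,y)=\frac{y}{1-x}.$$
The reflection in $L_p$ takes $c(q)$ to $2c(p)-c(q)=c(2p-q)$, and hence takes $L_q$ to $L_{2p-q}$. So $I_1$ and $I_2$ act on the values of $\zeta$ as the half-turns about $u$ and $v$. It follows that for $\ell\in\Z$
\begin{equation}\label{action}
(I_2I_1)^\ell\colon\zeta\mapsto\zeta-2\ell(u-v),\qquad I_1(I_2I_1)^\ell\colon\zeta\mapsto2p_\ell-\zeta,
\end{equation}
where $p_\ell=u+\ell(u-v)$. These words account for all elements of the dihedral group $\Gamma'=\langle\gamma_1,\gamma_2\rangle$.

\section{Discreteness Results}\label{sec-discr}

\begin{lem}\label{pingpong}
The representation is discrete and faithful if
\begin{equation}\tag{$*$}
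b\ge1\qquad\text{and}\qquad|p_\ell|\ge1\quad\text{for all}~\ell\in\Z.
\end{equation}
\end{lem}

\begin{proof}
Let $D=\{|\zeta|<1\}=\{(x,y)\in\chp:|y|<|1-x|\}$. This set has two properties.
\begin{enumerate}
\item[(a)] \emph{Every $g\in\Gamma'\setminus\{1\}$ maps $D$ into its complement.} By~\eqref{action} and~$(*)$, the element $g$ acts as $\zeta\mapsto\tau\pm\zeta$ with $|\tau|\ge2$.
\item[(b)] \emph{$I_3$ maps the complement of $D$ into $D$.} If $(x,y)\notin D$ then $|1-x|\le|y|<1$, so $|1+x|\ge2-|1-x|>1>|y|$.
\end{enumerate}
The centre $o=(0,0)$ is fixed by $I_3$, and $U=D\cap I_3(D)$ is an $I_3$-invariant open neighbourhood of $o$. Any element of $\Gamma$ other than $1$ and $\gamma_3$ can be written as
$$\gamma=\gamma_3^{\delta}\,h\,\gamma_3^{\varepsilon},\qquad h=g_n\gamma_3g_{n-1}\cdots\gamma_3g_1,$$
with $\delta,\varepsilon\in\{0,1\}$, $n\ge1$ and $g_i\in\Gamma'\setminus\{1\}$. Applying (a) and (b) alternately gives $h(o)\notin D$, and hence $\gamma(o)\notin U$. So $1$ and $\gamma_3$ are the only elements of $\Gamma$ that send $o$ into $U$. Since $I_3$ is not the identity, the kernel is trivial and the identity is isolated in the image.
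\end{proof}

\begin{lem}\label{elliptic}
If $|p_k|<1$, then $w_A^{(k)}$ is elliptic.
\end{lem}

\begin{proof}
The element $I_1(I_2I_1)^k$ is conjugate in $\langle I_1,I_2\rangle$ to $I_1$ or $I_2$, so it is the reflection in some $L_p$. By~\eqref{action} we have $p=p_k$. The point $(0,p_k)$ of the ball lies on both $L_{p_k}$ and $C_3$, so $w_A^{(k)}$ fixes it.
\end{proof}

It remains to check~$(*)$. Put $d=r_1^2-r_2^2\ge0$ and $s=r_2^2-1\ge0$. Since $2\Re(\bar u(u-v))=b^2-d$, we have
\begin{equation}\label{Q}
Q(\ell):=|p_\ell|^2-1=\ell(\ell+1)b^2-(\ell d-s).
\end{equation}
Note that $\ell(\ell+1)\ge0$ for every integer $\ell$.

\medskip\noindent
{\bf Proof of Proposition~\ref{typeA}:}
The word $\gamma_1(\gamma_2\gamma_1)^k\gamma_3$ is cyclically reduced of length greater than~$1$, so it has infinite order in $\Gamma$. Its image under a discrete and faithful representation therefore cannot be elliptic.

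Conversely, suppose that $w_A^{(k)}$ is not elliptic, so that $Q(k)\ge0$ by Lemma~\ref{elliptic}. With denominators cleared, the hypotheses read
$$kd-s\ge k(k+1),\qquad(k-1)d\le2s\le kd.$$
The first of these and~\eqref{Q} give $k(k+1)b^2\ge kd-s\ge k(k+1)$, so $b\ge1$. Eliminating $b$ from~\eqref{Q} gives
\begin{equation}\label{factor}
k(k+1)\,Q(\ell)=\ell(\ell+1)\,Q(k)+(\ell-k)\,F(\ell),
\end{equation}
where $F(\ell)=\ell(kd-s)-(k+1)s$. The affine function $F$ is increasing, and
$$F(k-1)=k\bigl((k-1)d-2s\bigr)\le0\le(k+1)(kd-2s)=F(k+1).$$
Hence both terms on the right of~\eqref{factor} are non-negative for every integer $\ell$. Thus $(*)$ holds and Lemma~\ref{pingpong} applies.\qed

\medskip\noindent
{\bf Proof of Proposition~\ref{typeB}:}
By~\eqref{trace}, the condition on the trace says that $b\ge1$. Whether $m_2>0$ or $m_2=0$, the hypothesis on $r_1$ and $r_2$ says that $\ell d-s\le\ell(\ell+1)$ for all integers $\ell\ge1$. The same inequality holds for $\ell\le0$, where $\ell d-s\le0$. By~\eqref{Q} we obtain $Q(\ell)\ge0$ for all $\ell\in\Z$. Thus $(*)$ holds and Lemma~\ref{pingpong} applies.\qed

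\begin{rem}
The further discreteness tests in Propositions~3 and~4 of~\cite{MPP} are obtained there by verifying $(*)$ directly, so Lemma~\ref{pingpong} supplies the geometric step for them as well.
\end{rem}

\end{document}
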